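\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\uHom}{\underline{Hom}}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\const}{const}
\newcommand{\Twhp}{\Tw^{\mathrm{hp}}}
\newcommand{\Dclc}{D_{\mathrm{clc}}}
\newcommand{\Dlc}{D_{\mathrm{lc}}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cA}{\mathcal A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{eg}{Example}[section]
\theoremstyle{remark}
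\newtheorem{rk}{Remark}[section]

\title[Sharp higher Riemann-Hilbert correspondence]{Twisted modules and a sharp form of the higher Riemann-Hilbert correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all pairs $(X,k)$ of a topological space and a commutative ring for which sheafification identifies twisted modules over the singular cochain algebra of $X$ with complexes of sheaves having locally constant cohomology. The answer consists of a homological condition on the path fibration of $X$ and a regularity condition on $k$. The latter disappears for twisted modules with K-projective fibres. For bounded below complexes, and for metrizable spaces of finite dimension, the condition on $X$ becomes classical: $X$ must be semi-locally simply connected and homologically locally connected. A compact metrizable example shows that this does not suffice in general.
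\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
On a locally path connected space, locally constant sheaves correspond to representations of the fundamental groupoid if and only if the space is semi-locally simply connected. The derived form of this equivalence is the higher Riemann-Hilbert correspondence, which Block and Smith \cite{BS} established for the de Rham algebra of a compact manifold. Chuang, Holstein and Lazarev \cite{CHL} extended it to the dg category $\Tw(X)$ of twisted modules over the singular cochain algebra $C^*(X)$ with coefficients in a ring $k$. Their Theorem 8.4 assumes that $X$ is connected and locally contractible and that $k$ has finite homological dimension. It states that a sheafification functor $F$ then identifies the homotopy category of $\Tw(X)$ with the derived category of cohomologically locally constant (clc) complexes of sheaves, of any rank and possibly unbounded.

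In this paper we find the exact range of validity of that theorem. Let $E_x(U)$ be the space of paths in $X$ that start at $x$ and end in $U$, and let $\Omega_x$ be the space of loops at $x$. We prove in Theorem \ref{thm:main} that $F$ is an equivalence \emph{if and only if} the following two conditions hold.
\begin{itemize}
\item[(P)] The path components of $X$ are open, and every neighbourhood $U$ of a point $x$ contains a neighbourhood $V$ of $x$ for which the map
\[H_*(E_x(V),\Omega_x;k)\to H_*(E_x(U),\Omega_x;k)\]
is zero in all degrees.
\item[(R)] Every acyclic complex of projective $k$-modules is contractible.
\end{itemize}
Nothing is assumed about $X$ in advance. The restriction on $k$ can be removed altogether by allowing only twisted modules whose fibres are K-projective; the correspondence is then equivalent to (P) alone (Theorem \ref{thm:hp}).

Condition (P) is purely homological and is much weaker than local contractibility. It holds, over every ring, for some spaces that are not locally simply connected. It also holds for a compact metrizable space with a point no neighbourhood of which is even weakly null-homotopic in the whole space. Its validity can depend on $k$.

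One might expect (P) to be equivalent to two classical conditions, namely semi-local simple connectivity and homological local connectedness. We show that these conditions characterize the correspondence for bounded below complexes (Theorem \ref{thm:plus}), and that they are equivalent to (P) for metrizable spaces of finite dimension. In general the expectation is false. There is a compact metrizable space, locally $n$-connected for every $n$, on which the bounded below correspondence holds and the unbounded one fails, over every non-zero ring.

Earlier forms of the derived correspondence give sufficient conditions. Lurie \cite[Appendix A]{HA} treats spaces locally of singular shape, and Holstein \cite{Ho} treats perfect complexes on spaces with suitable good hypercovers. The closest result is the monodromy equivalence of Haine, Porta and Teyssier \cite{HPT}, which allows any presentable coefficients on a space with a basis of weakly contractible open sets. Lunts and Schn\"urer \cite{LS} compare clc complexes with complexes of locally constant sheaves on locally simply connected, locally acyclic spaces. For \emph{constant} coefficients, sheaf and singular cohomology were compared under weaker local hypotheses by Sella \cite{Se}, Petersen \cite{Pe} and, for modules over connective ring spectra, Land and Volpe \cite{LV}. We are not aware of an earlier converse to the correspondence itself.

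From \cite{Pe} and \cite{HPT} we take the idea of treating singular cochains as a hypersheaf, and from \cite{HPT} the use of the resulting adjunction. Our proof rests on two further points. The first is that, on an arbitrary space, the left adjoint preserves the stalks of clc complexes. This reduces both directions of the theorem to a question about stalks. The second is that this question can be decided on a single local system, formed by the chains on the fibres of the path fibration.

Section \ref{sec:main} contains the definitions and the main statements. In Section \ref{sec:twisted} twisted modules are compared with infinity local systems. Section \ref{sec:adj} studies the adjunction, and Section \ref{sec:local} translates its properties into topology and completes the proofs. Section \ref{sec:app} gives applications and the examples mentioned above. The standard facts that we use about local systems and hypersheaves are stated in an appendix.

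\subsection{Notation and conventions}
Throughout, $k$ is a non-zero commutative ring and $X$ is a non-empty topological space. No separation axiom is assumed. Complexes are graded cohomologically. Singular chains $C_*$ are normalized, and chains and homology have coefficients in $k$ unless stated otherwise. Neighbourhoods are taken to be open; none of our local conditions changes if arbitrary neighbourhoods are allowed.

We write $D(k)$ and $D(X)$ for the unbounded derived categories of $k$-modules and of sheaves of $k$-modules on $X$, regarded as stable $\infty$-categories where necessary. Full faithfulness always refers to morphisms in the derived category; we do not consider underived Hom complexes of sheaves. The full subcategory $\Dclc(X)\subset D(X)$ consists of complexes with locally constant cohomology sheaves. It contains the full subcategory $\Dlc(X)$ of complexes that are locally isomorphic to constant complexes. For locally contractible $X$ both are the category denoted by $D_{\mathrm{lf}}(X,\underline k)$ in \cite{CHL}.

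A \emph{local system} is a functor $\Sing X\to D(k)$, and $\Loc(X)$ is the $\infty$-category of local systems. We write $L_x$ for the fibre of $L$ at $x$, and $C^*(U;L)$ and $C_*(U;L)$ for the limit and colimit of $L$ over $\Sing U$. The fibre of the map $C^*(U;L)\to L_x$ is $C^*(U,x;L)$. A superscript $+$ indicates that cohomology vanishes below some degree, the same at all points of $X$.

\section{Twisted modules and sheaves: definitions and main results}\label{sec:main}
For a simplicial set $S$ and a graded $k$-module $V$ put
\[C^*(S;V)^i=\prod_{n\ge0}\Hom(C_n(S),V^{i-n}).\]
This is the completed tensor product $V\otimes C^*(S)$ of \cite{CHL}. A \emph{twisted module} $M=(V,\xi)$ over $C^*(X)$ consists of a graded free $k$-module $V$ and a Maurer-Cartan (MC) element $\xi\in C^*(\Sing X;\End V)$. Thus $\xi$ has degree one and $d\xi+\xi^2=0$.

Given a map $S\to\Sing X$, let $M(S)$ be $C^*(S;V)$ with the differential $d+\xi$. For a second twisted module $N=(W,\zeta)$, let $\uHom(M,N)(S)$ be $C^*(S;\Hom(V,W))$ with the differential
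\[f\mapsto df+\zeta f-(-1)^{|f|}f\xi.\]
For $U\subset X$ we abbreviate $M(\Sing U)$ to $M(U)$, and similarly for $\uHom(M,N)$. The complexes $\uHom(M,N)(X)$ are the morphism complexes of the strongly pre-triangulated dg category $\Tw(X)$.

\begin{defn}
The \emph{fibre} of $M$ at $x\in X$ is the complex $M_x=M(\{x\})$. We denote by $\Twhp(X)\subset\Tw(X)$ the full subcategory of twisted modules all of whose fibres are K-projective, meaning that $\Hom(M_x,-)$ preserves acyclicity. Its full subcategory $\Tw^+(X)$ consists of the objects for which the cohomology of all fibres vanishes below some common degree.
\end{defn}

\begin{defn}
The functor $F:H^0(\Tw(X))\to D(X)$ sends $M$ to the sheafification of the complex of presheaves $U\mapsto M(U)$.
\end{defn}
This is the functor of \cite[Section 8.3]{CHL}, where it is expressed through sheafified singular cochains. For unbounded $V$ we always sheafify the product totalization.

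\begin{thm}\label{thm:main}
The following are equivalent.
\begin{enumerate}
\item The functor $F:H^0(\Tw(X))\to D(X)$ is fully faithful and takes values in $\Dclc(X)$.
\item The functor $F$ induces an equivalence $H^0(\Tw(X))\simeq\Dclc(X)$, and $\Dclc(X)=\Dlc(X)$.
\item The space $X$ satisfies {\rm(P)} and the ring $k$ satisfies {\rm(R)}.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:hp}
Let $k$ be arbitrary. If $\Tw(X)$ is replaced by $\Twhp(X)$, then each of the statements {\rm(1)} and {\rm(2)} of Theorem \ref{thm:main} is equivalent to {\rm(P)}.
\end{thm}

\begin{rk}
Rings of finite global dimension satisfy (R). A noetherian ring satisfies (R) if and only if it is regular, possibly of infinite Krull dimension \cite{II}; see \cite{CET} for coherent rings. Over $\Z/4$, for example, the correspondence fails for $\Tw(X)$ on every space, but Theorem \ref{thm:hp} still applies.
\end{rk}

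\begin{defn}
The space $X$ is \emph{homologically locally connected} (HLC) over $k$ if, for every $n\geq0$, every neighbourhood $U$ of a point $x$ contains a neighbourhood $V$ of $x$ such that $H_n(V,x)\to H_n(U,x)$ is zero. Here $V$ may depend on $n$.
\end{defn}
For $n=0$ this says that $X$ is locally path connected.

\begin{thm}\label{thm:plus}
Let $k$ be arbitrary. The functor $F$ induces an equivalence $H^0(\Tw^+(X))\simeq\Dclc^+(X)$ if and only if $X$ is semi-locally simply connected and HLC over $k$.
\end{thm}

The next three sections are devoted to the proofs.

\section{Twisted modules and local systems}\label{sec:twisted}
Comparisons of the following kind are well known over a field, cf.\ \cite{HL,RZ} and \cite[Section 8.1]{CHL}. We need one over an arbitrary ring, compatible with restriction to open subsets, and so we give a proof.

\begin{prop}\label{prop:T}
There is a triangulated functor $T$ from $H^0(\Tw(X))$ to the homotopy category of $\Loc(X)$ with the following properties.
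\begin{enumerate}
\item There are isomorphisms $M(U)\simeq C^*(U;TM)$, natural in $M$ and in the subspace $U\subset X$. In particular $(TM)_x\simeq M_x$.
\item If $M\in\Twhp(X)$, then $H^0\uHom(M,N)(X)\to\Hom(TM,TN)$ is bijective for all $N\in\Tw(X)$.
\item Every local system is isomorphic to $TM$ for some $M\in\Twhp(X)$.
\end{enumerate}
\end{prop}

Let $\Delta/X$ be the category of singular simplices of $X$. By \ref{A:simplices}, a contravariant functor from $\Delta/X$ to complexes that takes all morphisms to quasi-isomorphisms defines a local system.

\begin{lemma}\label{lem:diagram}
Let $H$ be one of the functors $M(-)$ and $\uHom(M,N)(-)$. The diagram $(\Delta^n\to\Sing X)\mapsto H(\Delta^n)$ defines a local system $TH$, and the natural map $H(U)\to C^*(U;TH)$ is an isomorphism in $D(k)$ for every $U\subset X$.
\end{lemma}
\begin{proof}
Since $M(-)=\uHom(C^*(X),M)(-)$, we may take $H=\uHom(M,N)$. The MC equation on edges and triangles says that the edges of $\Sing X$ act by chain maps between the fibres, and that this action respects composition up to homotopy. Degenerate edges act by the identity. As $\Sing X$ is a Kan complex, all edges act by homotopy equivalences.

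Filter $H(\Delta^n)$ by cochain degree; this filtration is finite. The first page of the spectral sequence is the cochain complex of $\Delta^n$ with coefficients in the system which assigns $H^*\Hom(M_z,N_y)$ to a face with first vertex $y$ and last vertex $z$. All structure maps of this system are isomorphisms, so it is constant. Hence restriction from $H(\Delta^n)$ to any vertex is a quasi-isomorphism. It follows that every morphism of $\Delta/X$ induces a quasi-isomorphism.

The functor $H$ takes colimits of simplicial sets over $\Sing X$ to limits, so $H(U)$ is the limit of our diagram over $(\Delta/U)^{\mathrm{op}}$. The matching maps $H(\Delta^n)\to H(\partial\Delta^n)$ are surjective. By \ref{A:simplices} this limit is the homotopy limit.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:T}]
Lemma \ref{lem:diagram} defines $T$ and proves (1). The functor $T$ is triangulated because it comes from a dg functor to diagrams of complexes.

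For (2), put $H=\uHom(M,N)$. The evaluation maps $H(\Delta^n)\otimes M(\Delta^n)\to N(\Delta^n)$ form a map of diagrams. They induce a map of local systems $TH\otimes^{L}TM\to TN$, and hence a map from $TH$ to the internal Hom $\mathcal{H}om(TM,TN)$. On the fibre at $x$ this is the map $\Hom(M_x,N_x)\to\RHom(M_x,N_x)$, which is an isomorphism because $M_x$ is K-projective. Applying $H^0C^*(X;-)$ and Lemma \ref{lem:diagram} gives a bijection $H^0H(X)\to\Hom(TM,TN)$. By construction it sends a closed morphism $f$ to $Tf$.

We prove (3), assuming first that $X$ is path connected. The argument is a variant of the truncation argument in the proof of \cite[Theorem 8.4]{CHL}.

\emph{Step 1: local systems concentrated in degree zero.} Let $\cA$ be a representation of the fundamental groupoid. Applying the functorial free resolution of modules to each fibre gives a resolution $\mathcal W^\bullet\to\cA$ by representations on free modules, in degrees $\le0$. Identify all fibres of $\mathcal W^i$ with one free module $W^i$. The singular cochains of $X$ with local coefficients in $\mathcal W^\bullet$ then form a twisted module $N$ with underlying graded module $W$, cf.\ \cite[Lemma 8.5]{CHL}. For each singular simplex, the inclusion of the flat sections of $\mathcal W^\bullet$ into $N(\Delta^n)$ is a quasi-isomorphism, and these inclusions are natural in the simplex. Thus $TN\simeq\cA$, and $W$ lies in degrees $\le0$.

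\emph{Step 2: bounded above local systems.} After a shift we may assume $L\in\Loc(X)^{\le0}$. Put $L_n=\tau_{\ge-n}L$, so that there are triangles
\[L_{n+1}\to L_n\to H^{-n-1}(L)[n+2].\]
We construct twisted modules $M_n=(V_n,\xi_n)$, with $V_n$ in degrees $\le0$, and isomorphisms $TM_n\simeq L_n$. Step 1 provides $M_0$. Given $M_n$, let $N=(W,\zeta)$ be the twisted module that Step 1 associates with $H^{-n-1}(L)$. Bounded above complexes of free modules are K-projective. So by (2) the second map of the triangle is $Tf$ for a closed morphism $f:M_n\to N[n+2]$. Put $M_{n+1}=\cone(f)[-1]$. Then $TM_{n+1}\simeq L_{n+1}$, compatibly with the maps to $TM_n\simeq L_n$.

We have $V_{n+1}=V_n\oplus W[n+1]$, and $M_{n+1}\to M_n$ is induced by the projection. Hence the tower $V_n$ is eventually constant in each degree. Its limit $V$ is free and lies in degrees $\le0$, and the $\xi_n$ define an MC element $\xi$ on it. For $M=(V,\xi)$ and any singular simplex $\Delta^m\to\Sing X$, the complex $M(\Delta^m)$ is the limit of the tower of surjections $M_n(\Delta^m)$. Therefore
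\[TM\simeq\operatorname{holim}TM_n\simeq\operatorname{holim}L_n\simeq L.\]

\emph{Step 3: arbitrary local systems.} Any $L$ is the cone of an endomorphism of $\bigoplus_{n\ge0}\tau_{\le n}L$. The category $\Twhp(X)$ has direct sums, given by block diagonal MC elements, and $T$ preserves them, as one sees on fibres. It is also closed under cones. Step 2 and (2) now give the required $M$.

Finally, let $X$ be arbitrary. We have found a twisted module $(V_c,\xi_c)$ on each path component $X_c$. Choose a graded free module $W$ whose rank in each degree is infinite and at least the rank of every $V_c^i$. Add to $(V_c,\xi_c)$ the contractible twisted module $\cone(1_W)\otimes C^*(X_c)$. All the underlying graded modules then become isomorphic to $W\oplus W[1]$. Since $\Sing X=\coprod\Sing X_c$, the resulting twisted modules assemble to one on $X$.
\end{proof}

\begin{cor}\label{cor:R}
The functor $T$ identifies $H^0(\Twhp(X))$ with the homotopy category of $\Loc(X)$, and $H^0(\Tw^+(X))$ with that of $\Loc^+(X)$. If $k$ satisfies {\rm(R)}, then $\Twhp(X)=\Tw(X)$. Otherwise there is a non-zero object $M$ of $H^0(\Tw(X))$ with $TM=0$.
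\end{cor}
\begin{proof}
The first statement is immediate from Proposition \ref{prop:T}. Assume (R), let $V$ be a complex of free modules, and choose a semi-free resolution $P\to V$. Its cone is an acyclic complex of projectives, so it is contractible. Thus $V$ is homotopy equivalent to $P$ and is K-projective.

If (R) fails, take an acyclic complex of projectives that is not contractible. Adding $\cone(1_W)$ for a sufficiently large graded free module $W$ turns it into a complex $V$ of free modules, by the Eilenberg swindle. The twisted module $V\otimes C^*(X)$ has acyclic fibres, so $T$ sends it to zero. It is non-zero in $H^0(\Tw(X))$ because its fibres are not contractible.
\end{proof}

\begin{rk}
Parts (2) and (3) of Proposition \ref{prop:T} say that $T$ has a fully faithful left adjoint. So $H^0(\Twhp(X))$ is equivalent to the Verdier quotient of $H^0(\Tw(X))$ by the twisted modules with acyclic fibres. Theorem \ref{thm:hp} therefore shows that, under (P), the functor $F$ exhibits $\Dclc(X)$ as this quotient for every ring $k$.
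\end{rk}

\section{The monodromy adjunction}\label{sec:adj}
No local hypothesis on $X$ is made in this section. For a local system $L$, the presheaf
\[\Phi L:U\mapsto C^*(U;L)\]
is a hypersheaf by \ref{A:descent}. This defines a functor $\Phi:\Loc(X)\to D(X)$, and $F\simeq\Phi T$ by Proposition \ref{prop:T}(1).

The functor $\Phi$ is accessible and preserves limits, so it has a left adjoint $\Psi$. Since $\Phi$ takes $\Loc(X)^{\ge n}$ to $D(X)^{\ge n}$, the functor $\Psi$ takes $D(X)^{\le n}$ to $\Loc(X)^{\le n}$. Write $u$ and $c$ for the unit and counit.

Fix $x\in X$. Restriction to $x$ gives a natural map from the stalk of $\Phi L$ to the fibre of $L$,
\[\epsilon_L:(\Phi L)_x=\varinjlim_{U\ni x}C^*(U;L)\to L_x.\]
For $K\in D(X)$ we define
\begin{equation}\label{eq:theta}
\theta_K=\epsilon_{\Psi K}\circ(u_K)_x:K_x\to(\Psi K)_x.
\end{equation}
The naturality of $\epsilon$ and a triangle identity give
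\begin{equation}\label{eq:eps}
\epsilon_L=(c_L)_x\circ\theta_{\Phi L}.
\end{equation}

\begin{prop}\label{prop:theta}
For every space $X$, every $x\in X$ and every $K\in\Dclc(X)$, the map $\theta_K$ is an isomorphism.
\end{prop}
\begin{proof}
Suppose first that $K$ is a locally constant sheaf $\cA$ in degree zero. Its pullbacks to intervals and squares are constant, so its stalks form a representation $\rho\cA$ of the fundamental groupoid. The germs of a section of $\cA$ over $U$ form an element of $H^0(U;\rho\cA)$. This gives a map $\eta:\cA\to\Phi(\rho\cA)$ with $\epsilon\circ\eta_x=1$. It suffices to show that $\eta$ exhibits $\rho\cA$ as $\Psi\cA$.

Let $L\in\Loc(X)$. The functor $\Phi$ commutes with restriction to open subsets, so $\eta$ induces a map of presheaves
\[\Map_{\Loc(U)}(\rho\cA|_U,L|_U)\to\Map_{D(U)}(\cA|_U,\Phi L|_U).\]
Both sides are hypersheaves in $U$, the left one by \ref{A:descent} applied to $\mathcal Hom(\rho\cA,L)$. If $\cA|_U$ is constant with value $A$, then so is $\rho\cA|_U$. In that case both sides are $\Map_{D(k)}(A,C^*(U;L))$ and the map is the identity. Such sets $U$ form a basis, so the map is an equivalence for $U=X$ as well. This proves the proposition for $K=\cA$.

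Now $\theta$ is a natural transformation between exact functors which preserve colimits and take $D(X)^{\le n}$ to $D(k)^{\le n}$. Truncations of clc complexes are clc. By induction on the number of non-zero cohomology sheaves, $\theta_K$ is an isomorphism for bounded $K$. If $K$ is bounded above, it follows that
\[\cone(\theta_K)\simeq\cone(\theta_{\tau_{\le-n}K})\in D(k)^{\le-n}\]
for every $n$, so $\cone(\theta_K)=0$. An arbitrary $K$ is the colimit of its truncations $\tau_{\le n}K$.
\end{proof}

\begin{cor}\label{cor:formal}
Let $(\mathcal L,\mathcal D)$ be either $(\Loc(X),\Dclc(X))$ or $(\Loc^+(X),\Dclc^+(X))$, and suppose that $\Phi$ takes $\mathcal L$ to $\mathcal D$. The following are equivalent.
\begin{enumerate}
\item The functor $\Phi:\mathcal L\to\mathcal D$ is fully faithful.
\item The map $\epsilon_L$ is an isomorphism for all $L\in\mathcal L$ and $x\in X$.
\item The functor $\Phi:\mathcal L\to\mathcal D$ is an equivalence.
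\end{enumerate}
\end{cor}
\begin{proof}
By Proposition \ref{prop:theta} the functor $\Psi$ takes $\mathcal D$ to $\mathcal L$, so the adjunction restricts to these categories. Statement (1) says that the counit is invertible. By \eqref{eq:eps} and Proposition \ref{prop:theta} this is equivalent to (2). If (2) holds, then \eqref{eq:theta} shows that the unit is an isomorphism on all stalks, and (3) follows. Clearly (3) implies (1).
\end{proof}

\section{Local conditions}\label{sec:local}
Denote the fibre of $\epsilon_L$ at $x$ by
\[\delta_x(L)=\varinjlim_{U\ni x}C^*(U,x;L).\]
This is an exact functor of $L$, and it depends only on the restriction of $L$ to any neighbourhood of $x$. It remains to decide when it vanishes.

\subsection{The path fibration}
Fix $x$ and write $E(U)=E_x(U)$ and $\Omega=\Omega_x$. Let $\cP$ be the local system $y\mapsto C_*(E(\{y\}))$. Its properties are recalled in \ref{A:path}. In particular $C_*(U;\cP)\simeq C_*(E(U))$, naturally in $U$.

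\begin{prop}\label{prop:local}
The following are equivalent.
\begin{enumerate}
\item We have $\delta_x(L)=0$ for all $x\in X$ and $L\in\Loc(X)$.
\item The space $X$ satisfies {\rm(P)}.
\item Every $x\in X$ has the following two properties.
\begin{itemize}
\item[(P1)] Every neighbourhood $U$ of $x$ contains a neighbourhood $V$ of $x$ such that $H_*(V,x)\to H_*(U,x)$ is zero in all degrees.
\item[(P2)] For some neighbourhood $V$ of $x$, the map $C_*(\Omega)\to C_*(E(V))$ has a left inverse in $D(k)$.
\end{itemize}
\end{enumerate}
Under these conditions, every point has a neighbourhood on which all local systems are constant.
\end{prop}

Condition (P1) is a uniform version of HLC. Condition (P2) is of Leray-Hirsch type: over a field, it says that $H_*(\Omega)\to H_*(E(V))$ is injective. If (P2) holds for $V$, it holds for all smaller neighbourhoods.

We need two lemmas. The first is an instance of the ghost lemma, cf.\ \cite{Ch}. It needs no hypothesis on $k$ because singular chains are defined over $\Z$.

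\begin{lemma}\label{lem:ghost}
Let $C$ be the relative chain complex of a pair of spaces. If $f:C\to C'$ and $g:C'\to C''$ are morphisms in $D(k)$ that both induce zero on cohomology, then $gf=0$.
\end{lemma}
\begin{proof}
The cycles and the boundaries of the integral relative chain complex are free abelian groups. So this complex is a degreewise split extension of two complexes of free abelian groups with zero differential. Tensoring with $k$ gives a triangle $P\to C\to Q$ in which $P$ and $Q$ are direct sums of shifts of $k$. A morphism out of such a sum vanishes if it vanishes on cohomology. Thus $f$ is zero on $P$ and factors through a map $Q\to C'$, whose composite with $g$ is zero.
\end{proof}

\begin{lemma}\label{lem:trivial}
For a path connected neighbourhood $V$ of $x$ the following are equivalent.
\begin{enumerate}
\item[(a)] The map $C_*(\Omega)\to C_*(E(V))$ has a left inverse in $D(k)$.
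\item[(b)] The local system $\cP|_V$ is constant.
\item[(c)] Every local system on $X$ is constant on $V$.
\end{enumerate}
\end{lemma}
\begin{proof}
A map $C_*(V;\cP)\to\cP_x$ is the same as a map of local systems $\cP|_V\to\const\cP_x$. The former is a left inverse as in (a) exactly when the latter is the identity at $x$. A map of local systems on $V$ that is invertible at one point is invertible. This proves that (a) and (b) are equivalent.

Assume (b). Then the class $1\in H^0(\cP_x)$ of the constant path extends to $H^0(V;\cP)$. For any local system $L'$, every class in $H^0(L'_x)$ is the image of $1$ under some map $\cP\to L'$, and so it extends to $H^0(V;L')$. Apply this to $L'=\mathcal Hom(\const L_x,L)$ and the identity of $L_x$. We obtain a map $\const L_x\to L|_V$ that is invertible at $x$, which proves (c). Clearly (c) implies (b).
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:local}]
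$(1)\Rightarrow(2)$. The characteristic function of the complement of the path component of $x$ is a class in $H^0(X,x;k)$. By (1) it vanishes on a neighbourhood of $x$. Hence the path components of $X$ are open.

For $N\in D(k)$ and $L=\mathcal Hom(\cP,\const N)$ we have
\[C^*(U,x;L)\simeq\RHom(C_*(E(U),\Omega),N),\]
naturally in $U$. Given $U$, take $N=C_*(E(U),\Omega)$. By (1) the class of the identity map vanishes on a smaller neighbourhood $V$. This means that $C_*(E(V),\Omega)\to C_*(E(U),\Omega)$ is zero in $D(k)$.

$(2)\Rightarrow(3)$. We first show that $X$ is locally path connected. Let $U$ be a neighbourhood of $x$ contained in the path component of $x$, and choose $V$ as in (P). Let $y\in V$ and let $\gamma$ be a path in $X$ from $x$ to $y$. The class of $\gamma$ vanishes in $H_0(E(U),\Omega)$, so $\gamma$ is joined in $E(U)$ to a loop. Taking endpoints gives a path in $U$ from $y$ to $x$, as required.

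Applying (P) twice and using Lemma \ref{lem:ghost}, we find a neighbourhood $V_0$ of $x$ such that $C_*(E(V_0),\Omega)\to C_*(E(X),\Omega)$ is zero in $D(k)$. We may take $V_0$ path connected. The connecting morphism
\[C_*(E(V_0),\Omega)\to C_*(\Omega)[1]\]
factors through this map and so is zero. This is (P2).

By Lemma \ref{lem:trivial} the local system $\cP$ is constant on $V_0$. Hence, for $x\in U\subset V_0$,
\[C_*(E(U),\Omega)\simeq C_*(U,x)\otimes C_*(\Omega),\]
naturally in $U$. As $k$ is a retract of $C_*(\Omega)$, the module $H_*(U,x)$ is a natural retract of $H_*(E(U),\Omega)$. So (P) implies (P1).

$(3)\Rightarrow(1)$. By (P1) in degree zero, $X$ is locally path connected. By (P2) and Lemma \ref{lem:trivial}, all local systems are constant on some neighbourhood $V_0$ of $x$, which also proves the last assertion of the proposition. For $x\in U\subset V_0$ we therefore have
\[C^*(U,x;L)\simeq\RHom(C_*(U,x),L_x),\]
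naturally in $U$. By (P1) and Lemma \ref{lem:ghost}, every $U$ contains a neighbourhood $V$ of $x$ for which $C_*(V,x)\to C_*(U,x)$ is zero in $D(k)$. Thus $\delta_x(L)=0$.
\end{proof}

\subsection{Proofs of the main theorems}
We use the following observation twice. Suppose that $L|_V\simeq\const N$ and that $\delta_y(L)=0$ for all $y\in V$. The canonical map $\underline N\to\Phi L|_V$ from the constant complex of sheaves is a right inverse to $\epsilon_L$ on each stalk. Hence
\begin{equation}\label{eq:const}
\Phi L|_V\simeq\underline N.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:hp}]
By Corollary \ref{cor:R} we may replace $F$ on $H^0(\Twhp(X))$ by $\Phi$ on $\Loc(X)$. Suppose that $\Phi$ is fully faithful with values in $\Dclc(X)$. Then all $\delta_x(L)$ vanish by Corollary \ref{cor:formal}, and (P) holds by Proposition \ref{prop:local}.

Conversely, assume (P). By Proposition \ref{prop:local} and \eqref{eq:const}, the functor $\Phi$ takes values in $\Dlc(X)\subset\Dclc(X)$ and all maps $\epsilon_L$ are invertible. By Corollary \ref{cor:formal} it is an equivalence onto $\Dclc(X)$. In particular $\Dclc(X)=\Dlc(X)$. Thus (P) implies statement (2), which clearly implies statement (1).
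\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
If (R) holds, then $\Tw(X)=\Twhp(X)$ by Corollary \ref{cor:R}, and Theorem \ref{thm:hp} applies. If (R) fails, then $F\simeq\Phi T$ sends a non-zero object to zero by the same corollary, so all three statements are false.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:plus}]
Again we may replace $F$ by $\Phi$. For an injective $k$-module $I$ we have, naturally in $U$,
\begin{equation}\label{eq:inj}
H^n(U,x;I)=\Hom(H_n(U,x),I).
\end{equation}

Suppose that $\Phi:\Loc^+(X)\to\Dclc^+(X)$ is an equivalence. By Corollary \ref{cor:formal} the functors $\delta_x$ vanish on $\Loc^+(X)$. Embed $H_n(U,x)$ in an injective module $I$. The class of this embedding in \eqref{eq:inj} vanishes on some smaller neighbourhood $V$, so $H_n(V,x)\to H_n(U,x)$ is zero. Thus $X$ is HLC.

Next take $L=H^0(\cP)$, whose fibre at $x$ is the group ring of $\pi_1(X,x)$. Its element $1$ extends to a flat section over a neighbourhood $V$ of $x$, and so it is fixed by $\pi_1(V,x)$. Therefore $\pi_1(V,x)\to\pi_1(X,x)$ is trivial.

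Conversely, suppose that $X$ is HLC and semi-locally simply connected. By \eqref{eq:inj} we have $\delta_x(\const I)=0$ for injective $I$. The functor $\delta_x$ takes $\Loc(X)^{\ge m}$ to $D(k)^{\ge m}$. For any module $A$, the first $m$ terms of an injective resolution therefore show that $\delta_x(\const A)\in D(k)^{\ge m}$. As $m$ is arbitrary, $\delta_x(\const A)=0$.

The point $x$ has a path connected neighbourhood $V$ with $\pi_1(V,x)\to\pi_1(X,x)$ trivial. Every local system concentrated in one degree is constant on $V$, so $\delta_x$ vanishes on it. Hence $\delta_x$ vanishes on bounded local systems. For $L\in\Loc^+(X)$ we get $\delta_x(L)\simeq\delta_x(\tau_{\ge m}L)\in D(k)^{\ge m}$ for all $m$, so again $\delta_x(L)=0$.

Thus the stalks of $\Phi L$ are the fibres of $L$ for all $L\in\Loc^+(X)$. In particular $\Phi$ commutes with truncations of such $L$. The cohomology sheaves $H^n(\Phi L)\simeq\Phi(H^nL)$ are locally constant by \eqref{eq:const}. Corollary \ref{cor:formal} completes the proof.
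\end{proof}

\section{Applications}\label{sec:app}

\subsection{Classical local conditions}
\begin{cor}\label{cor:LC}
Suppose that every neighbourhood $U$ of a point $x$ contains a neighbourhood $V$ of $x$ such that $\Sing V\to\Sing U$ is null-homotopic. Then {\rm(P)} holds for every $k$, and so $H^0(\Twhp(X))\simeq\Dclc(X)$.
\end{cor}
\begin{proof}
Condition (P1) is clear, and in particular $X$ is locally path connected. If $\Sing V\to\Sing X$ is null-homotopic, then $\cP|_V$ is constant. So (P2) follows from Lemma \ref{lem:trivial}.
\end{proof}
This covers the spaces considered in \cite[Theorem 8.4]{CHL}, spaces with a basis of weakly contractible open sets, and spaces that are locally contractible in the sense of Borsuk.

\begin{cor}\label{cor:finite}
Suppose that every point of $X$ has a metrizable neighbourhood of finite covering dimension. Then $F$ induces an equivalence $H^0(\Twhp(X))\simeq\Dclc(X)$ if and only if $X$ is semi-locally simply connected and HLC over $k$.
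\end{cor}
\begin{proof}
An equivalence forces (P). Then the stalks of $\Phi L$ are the fibres of $L$, so the equivalence restricts to bounded below objects and Theorem \ref{thm:plus} applies.

Conversely, assume the two conditions. The proof of Theorem \ref{thm:plus} shows that the functors $\delta_x$ vanish on $\Loc^+(X)$. Let $U$ be an open subset of a metrizable neighbourhood of $x$ of dimension at most $d$. Sheaf cohomology of $U$ vanishes above degree $d$ \cite[Section II.5]{Go}. If $L$ is concentrated in degree zero, then so is $\Phi L$, and hence $C^*(U;L)=R\Gamma(U,\Phi L)$ lies in $D(k)^{\le d}$. The same bound follows for all bounded $L\in\Loc(X)^{\le0}$.

For any $L\in\Loc(X)^{\le0}$, the Milnor sequence for $L\simeq\lim\tau_{\ge-n}L$ now gives $C^*(U;L)\in D(k)^{\le d+1}$, and so $\delta_x(L)\in D(k)^{\le d+1}$. For arbitrary $L$ and all $n$ we conclude that
\[\delta_x(L)\simeq\delta_x(\tau_{\le-n}L)\in D(k)^{\le d+1-n}.\]
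Thus $\delta_x(L)=0$, and (P) holds by Proposition \ref{prop:local}.
\end{proof}

\subsection{Compactified telescopes}
Let $g_n:Y_{n+1}\to Y_n$, $n\ge0$, be cellular maps of simply connected finite CW complexes whose connectivity tends to infinity. Let $Z$ be the union of their mapping cylinders, with the height function $h:Z\to[0,\infty)$ for which $h^{-1}(n)=Y_n$. The one-point compactification $X=Z\cup\{\infty\}$ is compact and metrizable, and it is locally contractible away from $\infty$. Put $Z_n=h^{-1}[n,\infty)$ and $X_n=Z_n\cup\{\infty\}$. Then $Z_n$ deformation retracts onto $Y_n$, and the $X_n$ form a basis of closed neighbourhoods of $\infty$.

Such compactifications are familiar in shape theory. In particular, Karimov and Repov\v s \cite{KR} used one, built from the same kind of maps as Example \ref{eg:adams}, to construct a non-contractible compactum with trivial homotopy and homology groups. We include a proof of the property that we need.

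\begin{lemma}\label{lem:telescope}
The inclusions $Y_n\to X_n$ are weak equivalences. Under them, the inclusion $X_{n+1}\subset X_n$ corresponds to $g_n$.
\end{lemma}
\begin{proof}
Suppose that $Y_j$ is $d$-connected for all $j\ge m$. We claim that every map $f:S^d\to X_m$ extends over the disc. Put $A=f^{-1}(\infty)$ and choose a locally finite triangulation of $B=D^{d+1}\setminus A$ in which $B'=S^d\setminus A$ is a subcomplex. Enumerate its simplices as $\sigma_1,\sigma_2,\dots$.

If $\sigma_i\subset B'$, let $j_0(\sigma_i)$ be the largest integer $j$ with $f(\sigma_i)\subset Z_j$. Otherwise put $j_0(\sigma_i)=m+i$. Let $j(\sigma)$ be the minimum of $j_0$ over all faces of $\sigma$, including $\sigma$ itself. The map $f:B'\to Z$ is proper and the triangulation is locally finite. So for each $r$ only finitely many simplices satisfy $j(\sigma)\le r$.

We have $j(\tau)\ge j(\sigma)\ge m$ whenever $\tau$ is a face of $\sigma$, and the spaces $Z_j$, $j\ge m$, are $d$-connected. By induction on skeleta, $f|_{B'}$ therefore extends to a map on $B$ that sends each $\sigma$ into $Z_{j(\sigma)}$. This extension is proper, so it extends continuously to $D^{d+1}$ by sending $A$ to $\infty$. This proves the claim.

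Hence all $X_n$ are simply connected and their connectivity tends to infinity. By excision $H_i(X_n,Z_n;\Z)\cong H_i(X_m,Z_m;\Z)$ for all $m\ge n$, and the right-hand side vanishes for large $m$. So $Z_n\to X_n$ is a weak equivalence by Whitehead's theorem. The second assertion follows from the corresponding fact for $Z_{n+1}\subset Z_n$.
\end{proof}

Our first example shows that the dimension hypothesis in Corollary \ref{cor:finite} cannot be dropped.

\begin{eg}\label{eg:whitehead}
Put $d_n=2\cdot3^n+1$ and $Y_n=S^{d_n}\vee S^{d_n}$, and let $a,b\in\pi_{d_n}(Y_n)$ be the two inclusions. Let $g_n$ be given by the Whitehead products $[a,[a,b]]$ and $[b,[a,b]]$, which have degree $3d_n-2=d_{n+1}$. By Lemma \ref{lem:telescope}, $X$ is simply connected and locally $n$-connected for all $n$. Each $g_n$ is zero on reduced homology, so $X$ even satisfies (P1) at every point. By Theorem \ref{thm:plus}, the bounded below correspondence holds on $X$ over every ring.

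We show that (P2) fails at $\infty$ for every $k$. For any neighbourhood $V$ of $\infty$, the composite
\[\Omega_\infty V\to\Omega_\infty X\to E_\infty(V)\]
is null-homotopic, by shrinking each loop along itself. So (P2) would force $\Omega_\infty X_n\to\Omega_\infty X$ to be zero on reduced homology for large $n$. By Lemma \ref{lem:telescope}, it suffices to show that each $\Omega g_n$ is injective on homology.

By the theorems of Bott-Samelson and Samelson \cite{Wh}, $H_*(\Omega Y_n)$ is the free associative algebra $k\langle a,b\rangle$ on two generators of even degree $d_n-1$, and $\Omega g_n$ induces the algebra map
\[a\mapsto\pm(aab-2aba+baa),\qquad b\mapsto\pm(abb-2bab+bba).\]
Order the words of a given length lexicographically, with $a>b$. The leading words of these two elements are $aab$ and $abb$, with coefficients $\pm1$. The substitution $a\mapsto aab$, $b\mapsto abb$ is strictly order preserving on words of a given length. So the algebra map preserves leading coefficients up to sign, and it is injective.

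Thus (P) fails. By Theorems \ref{thm:main} and \ref{thm:hp}, the unbounded correspondence fails on $X$ over every non-zero ring.
\end{eg}

The next example shows that the hypothesis of Corollary \ref{cor:LC} is not necessary, even for compact metrizable spaces.

\begin{eg}\label{eg:adams}
For an odd prime $p$, Adams \cite{Ad} constructed a simply connected Moore space $W=S^{q-1}\cup_pe^q$ and a map $\alpha:\Sigma^rW\to W$, with $r\ge2$, that induces an isomorphism on the non-zero reduced complex K-theory. Put $Y_n=\Sigma^{rn+1}W$ and $g_n=\Sigma^{rn+1}\alpha$. All composites $Y_n\to Y_0$ are essential. Hence there is no neighbourhood $V$ of $\infty$ for which $\Sing V\to\Sing X$ is null-homotopic.

Nevertheless (P) holds for every $k$. We need only check (P1) and (P2) at $\infty$. The map $\alpha$ is zero on reduced cellular chains for dimension reasons, which gives (P1).

A local system on $\Sigma W$ with fibre $N$ is classified by a pointed map from $W$ to the identity component of the space of automorphisms of $N$. This is also a component of the infinite loop space of $\RHom(N,N)$. So such a map is given by a class in $\widetilde H^0(W;\RHom(N,N))$, and $\alpha^*$ sends this class to zero. It follows that every local system on $X$ is constant on $X_1$. Now (P2) holds by Lemma \ref{lem:trivial}.
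\end{eg}

\subsection{Cones on infinite products}
Finally we show that the correspondence does not require local simple connectivity, and that its validity depends on $k$.

\begin{eg}\label{eg:cone}
Let $G$ be a non-trivial group, let $B$ be a CW model of $K(G,1)$, and give $Y=B^{\N}$ the product topology. Let $X$ be the cone obtained from $Y\times[0,1)$ by collapsing $Y\times\{0\}$, with the images of the sets $Y\times[0,t)$ as a basis of neighbourhoods of the apex. These neighbourhoods and $X$ itself are contractible.

Every other point has a basis of neighbourhoods
\[O_1\times\dots\times O_n\times\prod_{i>n}B\times J,\]
with $O_i\subset B$ contractible and $J$ an interval. Each of these has the weak homotopy type of $K(G^{\N},1)$. An inclusion between two of them induces the inclusion of a non-trivial direct factor on fundamental groups. So $X$ is not locally simply connected. Since $X$ is contractible, it satisfies (P2) as soon as it is locally path connected, which it is. Therefore $X$ satisfies (P) if and only if $\widetilde H_*(G^{\N};k)=0$.

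For $G=\Z/2$ the group $G^{\N}$ is a filtered union of finite $2$-groups, and its first homology is a non-empty direct sum of copies of $k/2k$. So the correspondence of Theorem \ref{thm:hp} holds on $X$ if and only if $2$ is invertible in $k$.

Now let $G$ be \emph{binate}. This means that for every finitely generated subgroup $H$ there are a homomorphism $\varphi:H\to G$ and an element $v\in G$ with $g=[\varphi(g),v]$ for all $g\in H$. Non-trivial binate groups exist, and binate groups are acyclic \cite{Be}. The defining property passes to $G^{\N}$ coordinatewise. So in this case the correspondence holds on $X$ over every ring. The complement of the apex is not semi-locally simply connected, which shows that (P) is not inherited by open subsets.
\end{eg}

\appendix
\section{Local systems and hypersheaves}
We state here the standard facts used above. General references are \cite{HTT,HA}.

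\subsection{Local systems}\label{A:basic}
The $\infty$-category $\Loc(X)$ is stable, presentable and closed symmetric monoidal. Limits, colimits, tensor products, internal Homs and truncations are computed fibrewise. In particular
\[\operatorname{colim}_n\tau_{\le n}L\simeq L\simeq\lim_n\tau_{\ge-n}L.\]
The functors $C_*(X;-)$ and $C^*(X;-)$ are left and right adjoint to $\const$, and $\RHom(L,L')\simeq C^*(X;\mathcal Hom(L,L'))$. Local systems concentrated in degree zero are the representations of the fundamental groupoid. For these, $C_*$ and $C^*$ compute singular homology and cohomology with local coefficients.

\subsection{The category of simplices}\label{A:simplices}
The first vertex map from the nerve of $(\Delta/X)^{\mathrm{op}}$ to $\Sing X$ is a weak homotopy equivalence, natural in $X$. Restriction along it identifies $\Loc(X)$ with the functors $(\Delta/X)^{\mathrm{op}}\to D(k)$ that invert all morphisms, and it does not change the limit of a local system. See \cite[Section 4.1.2 and Proposition 4.2.3.14]{HTT}.

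The Reedy category $(\Delta/X)^{\mathrm{op}}$ has cofibrant constants. Hence the limit of a diagram of complexes on it with surjective matching maps is its homotopy limit \cite[Sections 15.10 and 19.9]{Hi}.

\subsection{Fibrations}\label{A:path}
For a Serre fibration $p:E\to X$, the complexes $C_*(p^{-1}(y))$ form a local system. Its colimit over $\Sing U$ is $C_*(p^{-1}U)$, naturally in the subspace $U$, because $p^{-1}U$ is the homotopy colimit of its fibres. The local system $\cP$ of the path fibration at $x$ is the linearization of the functor corepresented by $x$. By the Yoneda lemma, evaluation on the constant path gives $\RHom(\cP,L)\simeq L_x$.

\subsection{Hypersheaves}\label{A:descent}
The $\infty$-category of $D(k)$-valued hypersheaves on $X$ is an enhancement of the unbounded derived category $D(X)$. A complex of sheaves $K$ corresponds to $U\mapsto R\Gamma(U,K)$, and the hypersheafification of a complex of presheaves corresponds to its ordinary sheafification. Equivalences of hypersheaves are detected on stalks. See \cite[Section 1.1]{HPT} and \cite[Section 2]{Pe}.

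For every open hypercover $U_\bullet\to U$ of an arbitrary space, the map $\operatorname{hocolim}U_\bullet\to U$ is a weak equivalence \cite{DI}. Consequently $C^*(U;L)\simeq\lim C^*(U_\bullet;L)$ for every local system $L$. In other words, $U\mapsto C^*(U;L)$ is a hypersheaf.

\begin{thebibliography}{99}
\bibitem{Ad} J.~F. Adams, \emph{On the groups $J(X)$. IV}, Topology 5 (1966), 21--71.
\bibitem{Be} A.~J. Berrick, \emph{Universal groups, binate groups and acyclicity}, in: Group theory (Singapore, 1987), de Gruyter, 1989, 253--266.
\bibitem{BS} J. Block and A. Smith, \emph{The higher Riemann-Hilbert correspondence}, Adv. Math. 252 (2014), 382--405.
\bibitem{Ch} J.~D. Christensen, \emph{Ideals in triangulated categories: phantoms, ghosts and skeleta}, Adv. Math. 136 (1998), 284--339.
\bibitem{CET} L.~W. Christensen, S. Estrada and P. Thompson, \emph{Acyclic complexes and regular rings}, arXiv:2506.09831.
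\bibitem{CHL} J. Chuang, J. Holstein and A. Lazarev, \emph{Maurer-Cartan moduli and theorems of Riemann-Hilbert type}, Appl. Categ. Structures 29 (2021), 685--728.
\bibitem{DI} D. Dugger and D. Isaksen, \emph{Topological hypercovers and $\mathbb A^1$-realizations}, Math. Z. 246 (2004), 667--689.
\bibitem{Go} R. Godement, \emph{Topologie alg\'ebrique et th\'eorie des faisceaux}, Hermann, 1958.
\bibitem{HPT} P. Haine, M. Porta and J.-B. Teyssier, \emph{The homotopy-invariance of constructible sheaves}, arXiv:2010.06473.
\bibitem{Hi} P. Hirschhorn, \emph{Model categories and their localizations}, Amer. Math. Soc., 2003.
\bibitem{Ho} J. Holstein, \emph{Morita cohomology and homotopy locally constant sheaves}, arXiv:1404.1326.
\bibitem{HL} J. Holstein and A. Lazarev, \emph{Categorical Koszul duality}, arXiv:2006.01705.
\bibitem{II} A. Iacob and S. Iyengar, \emph{Homological dimensions and regular rings}, J. Algebra 322 (2009); arXiv:0908.2470.
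\bibitem{KR} U. Karimov and D. Repov\v s, \emph{On noncontractible compacta with trivial homology and homotopy groups}, Proc. Amer. Math. Soc. 138 (2010), 1525--1531.
\bibitem{LV} M. Land and M. Volpe, \emph{Homology manifolds via six functor formalisms}, arXiv:2607.00236.
\bibitem{LS} V. Lunts and O. Schn\"urer, \emph{Categories of constructible sheaves}, arXiv:2601.05477.
\bibitem{HTT} J. Lurie, \emph{Higher topos theory}, Princeton University Press, 2009.
\bibitem{HA} J. Lurie, \emph{Higher algebra}, 2017.
\bibitem{Pe} D. Petersen, \emph{A remark on singular cohomology and sheaf cohomology}, Math. Scand. 128 (2022); arXiv:2102.06927.
\bibitem{RZ} M. Rivera and M. Zeinalian, \emph{The colimit of an $\infty$-local system as a twisted tensor product}, arXiv:1805.01264.
\bibitem{Se} Y. Sella, \emph{Comparison of sheaf cohomology and singular cohomology}, arXiv:1602.06674.
\bibitem{Wh} G.~W. Whitehead, \emph{Elements of homotopy theory}, Springer, 1978.
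\end{thebibliography}

\end{document}
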